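\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{note}{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Classification of double flag varieties of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity, the rank and the generic stabilizer of a Borel subgroup are determined for every product of flag varieties. In particular, double flag varieties of each given complexity are classified. As an application, the largest multiplicity in an arbitrary tensor product of irreducible representations is found up to a bounded factor.
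\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex algebraic group. We fix a Borel subgroup $B$, a maximal torus $T\subseteq B$, and a maximal compact subgroup $K$ such that $K\cap T$ is a maximal torus of $K$.

\begin{definition}
The complexity $c(X)$ of an irreducible $G$-variety $X$ is the least codimension of a $B$-orbit. The rank $r(X)$ is the rank of the lattice $\Lambda(X)$ of weights of $B$-semi-invariant rational functions.
\end{definition}

We consider products $X=G/P_1\times\dots\times G/P_k$, where $k\geqslant2$ and the $P_i$ are proper parabolic subgroups with Levi subgroups $L_i$. For $k=2$ these are the double flag varieties.

\begin{definition}
The group $S=S(X)$ is the complexification of the stabilizer in $K$ of a general point of $X$.
\end{definition}

\begin{note}
By a theorem of Panyushev (Theorem~\ref{pan} below), $S$ determines the generic stabilizer for $B:X$, the numbers $c(X)$ and $r(X)$, and, up to the Weyl group, the lattice $\Lambda(X)$.
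\end{note}

Double flag varieties of complexity $0$ were found by Littelmann \cite{Lit} for maximal $P_i$ and by Stembridge \cite{St} in general. Panyushev \cite{Pan93} computed the complexity and the rank for two maximal parabolic subgroups, by a method which applies to any individual pair. Ponomareva \cite{Pon} listed all pairs with $c(X)\leqslant1$. We remove the restrictions on the complexity and on the number of factors, and we find the group $S$ itself, including its finite part.

Some neighbouring results are known in other terms. The group $S$ is finite exactly when the corresponding sum of adjoint $K$-orbits has an interior point. This condition was studied by Wright \cite{Wr} for $SL_n$ and by Gupta and Hare \cite{GH} for the other classical groups. Common eigenspaces play the same role there, and in the work on topological generation \cite{Ger,BGG}, as in Theorem~\ref{classical}. For $SL_n$ the complexity can also be extracted from Kac's theory \cite{Kac}, applied to star-shaped quivers as in \cite{MWZ}.

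The classification has an application to tensor products, which are the spaces of sections of line bundles on $X$. It gives the order of magnitude of the largest multiplicity and of the number of distinct summands, uniformly in the highest weights (Theorem~\ref{tensor}).

The problem splits over the simple factors of $G$, so from now on $G$ is simple. The answer depends only on the conjugacy classes of the $L_i$ (Lemma~\ref{levi}).

By the classical groups we mean $SL_n$ ($n\geqslant2$), $Sp_n$ ($n\geqslant4$) and $SO_n$ ($n\geqslant7$); put $l=\lfloor n/2\rfloor$. For $SL_n$ the \emph{type} of a parabolic subgroup is the unordered list $(p_1,\dots,p_m)$ of sizes of its diagonal blocks. For $Sp_n$ and $SO_n$ the blocks have sizes $p_j=p_{-j}$, $|j|\leqslant m$, where $p_0$ may be zero. The Levi subgroup is then the product of $GL_{p_1}\times\dots\times GL_{p_m}$ with $Sp_{p_0}$ or $SO_{p_0}$, and we write the type as $[p_1,\dots,p_m]$. Two conventions are in force for $SO_{2l}$.
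\begin{itemize}
\item If $p_0=0$, then $p_1,\dots,p_m\geqslant2$. This loses nothing, since $GL_1=SO_2$.
\item If $n=8$ and some $L_i$ has root system $A_3$, we apply triality so that one of the types is $[1]$.
\end{itemize}

Let $p^i_j$ be the block sizes of $P_i$. For a choice $\jj=(j_1,\dots,j_k)$ of one block in each $P_i$ put
\[
e_\jj=\max\Bigl(0,\;n-\sum_{i=1}^k(n-p^i_{j_i})\Bigr).
\]
Define
\[
\beta=\sum_\jj\binom{e_\jj+1}{2}\ \text{ for }SL_n,\qquad
\beta=b(e_{\mathbf0})+\sum_{\pm\jj\ne\mathbf0}\binom{e_\jj+1}{2}\ \text{ for }Sp_n,\ SO_n.
\]
Here each pair $\pm\jj$ is counted once, $b(x)=x(x+2)/4$ for $Sp_n$, and $b(x)=\lfloor x^2/4\rfloor$ for $SO_n$.

Our classification consists of three theorems.

\begin{theorem}\label{classical}
If $G$ is a classical group, then
\[
c(X)=\max(0,\ \dim X-\dim B+\beta).
\]
For the double flag varieties of Table~\ref{t1}, which have complexity $0$, the rank and the group $S$ are given in that table. In all other cases $S$ is the intersection of $G$ with
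\[
GL_1\times\prod_\jj GL_{e_\jj},\qquad
\{\pm1\}\times Sp_{e_{\mathbf0}}\times\prod_{\pm\jj\ne\mathbf0}GL_{e_\jj},\qquad
\{\pm1\}\times O_{e_{\mathbf0}}\times\prod_{\pm\jj\ne\mathbf0}GL_{e_\jj}
\]
for $SL_n$, $Sp_n$, $SO_n$ respectively, where the first factor acts by scalars on a subspace of dimension $u=n-\sum_\jj e_\jj$. The rank is then $u-1$ for $SL_n$ and $\lfloor u/2\rfloor$ for $Sp_n$ and $SO_n$.
\end{theorem}

\begin{table}[!ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
$G$ & types & $r$ & $S$\\ \hline\hline
$SL_n$ & $(x,n-x),\ (y,n-y)$, & $x$ & $(GL_1^x\times GL_{y-x}\times GL_{n-x-y})\cap SL_n$\\
 & $x\leqslant y\leqslant n/2$ & & (each $GL_1$ acts on a plane)\\ \hline
$Sp_{2l}$ & $[l],\ [l]$ & $l$ & $\{\pm1\}^l$\\ \hline
$SO_{2l}$ & $[l],\ [l]$, $P_i$ conjugate & $\lfloor l/2\rfloor$ & $SL_2^r\times GL_1^{l-2r}$\\
 & $[l],\ [l]$, $P_i$ not conjugate & $\lfloor(l-1)/2\rfloor$ & $SL_2^r\times GL_1^{l-2r}$\\
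 & $[l],\ [l-1]$ & $l-1$ & $GL_1$\\
 & $[l],\ [1]$ & $1$ & $GL_1\times GL_{l-2}$\\
 & $[l],\ [2]$ & $3$ & $GL_1\times GL_{l-4}$\\ \hline
\end{tabular}
\caption{the special pairs for classical groups}\label{t1}
\end{table}

\begin{theorem}\label{exceptional}
Let $G$ be an exceptional group. For the fourteen pairs of Table~\ref{t2} the invariants are given in that table. In all other cases $S$ is the centre $Z(G)$, the lattice $\Lambda(X)$ is the root lattice, and $c(X)=\dim X-\dim B$.
\end{theorem}

\begin{table}[!ht]
\centering\small
\begin{tabular}{|l|l|c|c|l||l|l|c|c|l|}
\hline
$G$ & $L_1,L_2$ & $c$ & $r$ & $S/Z(G)$ & $G$ & $L_1,L_2$ & $c$ & $r$ & $S/Z(G)$\\ \hline\hline
$E_6$ & $D_5,D_5$ & 0 & 2 & $A_3T_1$ & $E_7$ & $E_6,E_6$ & 0 & 3 & $D_4$\\
 & $D_5,A_5$ & 0 & 3 & $A_1^2T_1$ & & $E_6,D_6$ & 0 & 3 & $A_3T_1$\\
 & $D_5,D_4$ & 0 & 5 & $A_1$ & & $E_6,A_6$ & 0 & 6 & $T_1$\\
 & $D_5,A_4A_1$ & 0 & 5 & $T_1$ & & $E_6,D_5A_1$ & 1 & 6 & $A_1$\\
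 & $D_5,A_4$ & 1 & 5 & $T_1$ & & $E_6,D_5$ & 2 & 6 & $A_1$\\
 & $A_5,A_5$ & 2 & 4 & $T_2$ & & $D_6,D_6$ & 2 & 4 & $A_1^3$\\ \hline
$F_4$ & $C_3,C_3$ & 2 & 4 & $(\mathbb Z/2)^2$ & $E_8$ & $E_7,E_7$ & 2 & 4 & $D_4$\\ \hline
\end{tabular}
\caption{the special pairs for exceptional groups; $T_j$ is a torus of dimension $j$, and $S/Z(G)$ is connected except for $F_4$}\label{t2}
\end{table}

These theorems give the exact error in the estimate $c(X)\geqslant\dim X-\dim B$ of \cite[Lemma 3]{Pon}. The complexities in Tables \ref{t1} and \ref{t2} were known \cite{Lit,St,Pan93,Pon}; the point is that there are no other exceptions.

Now let $k=2$, and let $p,q$ be the two types for a classical group. For $SL_n$ we order them so that $q=(q_1,\dots,q_m,n-a)$, where $n-a$ is the largest among the blocks of $p$ and $q$, and we put $s=a$. For $Sp_n$ and $SO_n$ we order them so that $q=[q_1,\dots,q_m]$ with $a=q_1+\dots+q_m\leqslant\sum_{j>0}p_j$, and we put $s=2a$. A \emph{series} consists of the pairs with given $q_1,\dots,q_m$ and given numbers $\min(p_j,s)$.

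\begin{theorem}\label{series}
1) For each $c\geqslant1$ the double flag varieties of complexity $c$ of the classical groups form finitely many series, namely the solutions of \eqref{csl} and \eqref{cso} below. They satisfy
\[
a\leqslant c+3\ \text{ for }SL_n,\qquad a\leqslant c+1\ \text{ for }Sp_n,\qquad a\leqslant c+4\ \text{ for }SO_n,
\]
and each bound is attained for every $c$.

2) The double flag varieties of complexity $2$ are those of Table~\ref{t3}, those with $c=2$ in Table~\ref{t2}, the pairs $(C_3,B_3)$ and $(B_3,B_3)$ for $F_4$, and all pairs of maximal parabolic subgroups for $G_2$.
\end{theorem}

\begin{table}[!ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
$G$ & \multicolumn{2}{c|}{types} & conditions\\ \hline\hline
$SL_n$ & $(2,n-2)$ & five blocks & \\
 & $(1,1,n-2)$ & four blocks & \\
 & $(3,n-3)$ & $(1,1,x,y)$ & $x,y\geqslant2$\\
 & $(1,2,n-3)$ & $(1,x,y)$ & $x,y\geqslant2$\\
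 & $(4,n-4)$ & $(2,x,y)$ & $x,y\geqslant3$\\
 & $(1,1,2,n-4)$ & $(x,y)$ & $x,y\geqslant4$\\
 & $(2,3,n-5)$ & $(x,y)$ & $x,y\geqslant5$\\ \hline
$Sp_n$ & $[1]$ & $[x,y,z]$ & \\
 & $[2]$ & $[2]$ & $n\geqslant6$\\
 & $[1,1]$ & $[l]$ & $n\geqslant6$\\ \cline{2-4}
 & \multicolumn{3}{l|}{$Sp_4$: $[1,1],[1,1]$;\quad $Sp_6$: $[2,1],[3]$;\quad $Sp_8$: $[3],[4]$}\\ \hline
$SO_n$ & $[1]$ & seven or eight nonzero blocks & \\
 & $[2]$ & $[2]$ & \\
 & $[2]$ & $[l-1]$ & $n=2l$\\
 & $[1,1]$ & $[l]$ & $n=2l+1$\\
 & $[2,1]$ & $[l]$ & $n=2l\geqslant10$\\
 & $[4]$ & $[l]$ & $n=2l\geqslant14$\\ \cline{2-4}
 & \multicolumn{3}{l|}{$SO_7$: $[2,1],[3]$;\quad $SO_8$: $[3],[3]$;\quad $SO_9$: $[3],[4]$;}\\
 & \multicolumn{3}{l|}{$SO_{10}$: $[3,1],[5]$;\quad $SO_{12}$: $[4,2],[6]$;\quad $SO_{14}$: $[5],[7]$}\\ \hline
\end{tabular}
\caption{double flag varieties of complexity $2$ for classical groups}\label{t3}
\end{table}

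Section 2 contains the application to tensor products. Section 3 collects general facts about the group $S$. Classical groups are treated in Section 4 and exceptional groups in Section 5. Simple roots are numbered as in Bourbaki \cite{Bou}, which differs from the numbering in \cite{Pon}.

\section{Multiplicities in spaces of sections}

Let $G$ be simply connected, and let $V_\lambda$ be the irreducible module of highest weight $\lambda$. Take dominant weights $\lambda_1,\dots,\lambda_k$. For an integer $t\geqslant1$ let $X_t$ be the product of flag varieties for which $L_i$ has the simple roots $\alpha$ with $\langle\lambda_i,\alpha^\vee\rangle<t$. Some factors may be points; if at most one factor is not a point, then $c(X_t)=r(X_t)=0$.

It is well known that complexity governs the exponent of growth of multiplicities (see, e.g., \cite{Tim04}). The following estimate also covers weights whose coordinates have very different sizes. All the exponents in it are supplied by Theorems \ref{classical} and \ref{exceptional}.

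\begin{theorem}\label{tensor}
Let $m_\nu$ be the multiplicity of $V_\nu$ in $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_k}$. Then
\[
\max_\nu m_\nu\asymp\prod_{t\geqslant1}\Bigl(1+\frac1t\Bigr)^{c(X_t)},\qquad
\#\{\nu\mid m_\nu\ne0\}\asymp\prod_{t\geqslant1}\Bigl(1+\frac1t\Bigr)^{r(X_t)}.
\]
The sign $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $G$ and $k$.
\end{theorem}

\begin{lemma}\label{monoid}
Let $\Gamma$ be a finitely generated submonoid of a lattice $\mathbb Z^m\oplus M\oplus M'$, whose elements are written $(x,y,z)$. Suppose that the projection $\Gamma\to\mathbb Z^m$ has image $\mathbb Z_{\geqslant0}^m$ and sends only $0$ to $0$. Let $\Gamma_j\subseteq\Gamma$ be given by $x_{j+1}=\dots=x_m=0$, and let $d_j$ be the rank of $N_j=\mathbb Q\Gamma_j\cap M'$. Then for $x_1\geqslant\dots\geqslant x_m\geqslant0$ we have, with constants depending only on $\Gamma$,
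\[
\max_y\#\{z\mid(x,y,z)\in\Gamma\}\asymp\prod_{j=1}^m(1+x_j)^{d_j-d_{j-1}}.
\]
\end{lemma}

\begin{proof}
Choose a basis of $N_m$ containing a basis of each $N_j$. A basis vector has \emph{level} $j$ if it lies in $N_j\setminus N_{j-1}$; note that $N_0=0$.

When $(x,y,z)$ is written as a sum of generators, each generator outside $\Gamma_{j-1}$ occurs at most $x_j$ times. So the image of $(x,y,z)$ modulo $\mathbb Q\Gamma_{j-1}$ has norm $O(x_j)$. The group $N_m/N_{j-1}$ embeds in this quotient. Hence the difference of two elements with the same $x,y$ has coordinates $O(x_j)$ at level $j$. This gives the upper bound.

For a basis vector $v$ of level $j$, write a positive multiple of $v$ as $v^+-v^-$ with $v^\pm\in\Gamma_j$, and put $n_v=\lfloor\epsilon x_j\rfloor$. Since $x_j\leqslant x_i$ for $i\leqslant j$, there is $\epsilon>0$, independent of $x$, such that the projection of $\sum n_vv^+$ to $\mathbb Z^m$ does not exceed $x$ in any coordinate. Choose $\gamma\in\Gamma$ projecting to the difference. The elements
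\[
\gamma+\sum_v\bigl(t_vv^++(n_v-t_v)v^-\bigr),\qquad0\leqslant t_v\leqslant n_v,
\]
are distinct, lie over $x$, and have the same $y$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Let $x\in\mathbb Z^m_{\geqslant0}$ be the list of all numbers $\langle\lambda_i,\alpha^\vee\rangle$. There are finitely many orderings of its coordinates, so we may assume $x_1\geqslant\dots\geqslant x_m$. By Berenstein and Zelevinsky \cite{BZ}, for $k=2$ the multiplicity $m_\nu$ is the number of integer vectors $z$ such that $(x,\nu,z)$ lies in a fixed rational polyhedral cone. Iteration gives the same for any $k$. The monoid $\Gamma$ of lattice points of this cone satisfies the assumptions of Lemma~\ref{monoid}.

The tensor products with $x_{j+1}=\dots=x_m=0$ are the spaces of sections of all effective line bundles on a product $Y_j$ of flag varieties. Their highest weight vectors span a finitely generated domain $R_j$, graded by $(x,\nu)$. Each $B$-semi-invariant rational function on $Y_j$ is a ratio of two homogeneous elements of $R_j$ with the same $x$: use the line bundle of its polar divisor. Therefore the degrees $(x,\nu)$ span a space of dimension $j+r(Y_j)$, and the fractions of degree zero form the field $\mathbb C(Y_j)^B$, of transcendence degree $c(Y_j)$. Thus $\dim R_j=j+r(Y_j)+c(Y_j)$. This is also $\dim\mathbb Q\Gamma_j$, because $R_j$ and $\mathbb C[\Gamma_j]$ have the same Hilbert function. Hence $d_j=c(Y_j)$.

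Put $x_{m+1}=0$. For $x_{j+1}<t\leqslant x_j$ the varieties $X_t$ and $Y_j$ agree up to an automorphism of $G$, and the product of $1+1/t$ over these $t$ is $(1+x_j)/(1+x_{j+1})$. So Lemma~\ref{monoid} gives the first estimate. For the second, apply it to the image of $\Gamma$ under $(x,\nu,z)\mapsto(x,\nu)$, with $M=0$ and $M'$ the weight lattice. Then $d_j=r(Y_j)$.
\end{proof}

\begin{example}
For $G=E_8$ consider $V_{x\omega_8}\otimes V_{y\omega_1+z\omega_8}$, where the $\omega_j$ are the fundamental weights. By Theorem~\ref{exceptional} the pairs $(E_7,E_7)$, $(E_7,D_7)$, $(E_7,D_6)$ have complexities $2$, $7$, $19$. So the largest multiplicity has the order
\[
(1+\min(x,z))^2\,(1+\min(x,y))^7\,(1+\min(x,y,z))^{10}.
\]
\end{example}

\section{Some theorems about generic stabilizers}

Let $X^*$ denote $X$ with the action twisted by an involution of $G$ inverting $T$.

\begin{theorem}[{\cite{Pan90}, \cite[Ch.~1]{Pan99}; see also \cite[\S8]{Tim}}]\label{pan}
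The action $G:X\times X^*$ has a stabilizer in general position $S$. It can be chosen so that $[L,L]\subseteq S\subseteq L$ for a Levi subgroup $L\supseteq T$, the group $B\cap S$ is a stabilizer in general position for $B:X$, and $\Lambda(X)$ consists of the characters of $T$ trivial on $T\cap S$. In particular,
\begin{equation}\label{cr}
c(X)=\dim X-\dim B+\dim(B\cap S),\qquad r(X)=\rk G-\rk S.
\end{equation}
\end{theorem}

Choose $\xi_i\in\mathfrak k$ with centralizer conjugate to $L_i$. As a $K$-manifold, $X$ is the product of the adjoint orbits $K\xi_i$, and we write its points as tuples $(\xi_1,\dots,\xi_k)$.

\begin{lemma}\label{levi}
The group $S$ of Theorem~\ref{pan} is conjugate to $S(X)$ and to the centralizer in $G$ of a general tuple. It depends only on the conjugacy classes of the $L_i$. It can only decrease if some $L_i$ is made smaller or a factor is added.
\end{lemma}

\begin{proof}
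The variety $\prod G\xi_i\simeq\prod G/L_i$ is open in $X\times X^*$, and every nonempty open subset of $\prod K\xi_i$ is Zariski dense in it. The centralizer in $G$ of a tuple from $\mathfrak k$ is the complexification of its centralizer in $K$. This proves the first two assertions. For the last one, use the equivariant projection onto the original variety.
\end{proof}

The Killing form identifies the complexified normal space to the $K$-orbit of $x=(\xi_1,\dots,\xi_k)$ with
\[
N=\Bigl\{(\zeta_1,\dots,\zeta_k)\Bigm|\zeta_i\in[\xi_i,\g],\ \sum\zeta_i=0\Bigr\}.
\]
We use two consequences of the slice theorem for compact groups. For any $x$, the generic stabilizer for $K:X$ is that of $K_x$ acting on the normal space. For general $x$, this action is trivial.

\begin{lemma}\label{ineq}
Let $(\xi_1,\dots,\xi_k)$ be general, and let $Y\subseteq\g$ be a subspace stable under all $\operatorname{ad}\xi_i$. Suppose that an automorphism of $\g$ fixing all $\xi_i$ acts on $Y$ by a scalar different from $1$. Then $\sum_i\rk(\xi_i|_Y)\leqslant\dim Y$.
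\end{lemma}

\begin{proof}
The compact group $\operatorname{Aut}\mathfrak k$ acts on the product of the $\operatorname{Aut}\mathfrak k$-orbits of the $\xi_i$, and $X$ is open in this product. So the stabilizer of the tuple in $\operatorname{Aut}\mathfrak k$ acts trivially on $N$, and so does its complexification, the stabilizer in $\operatorname{Aut}\g$. Hence $N\cap Y^k=0$, that is, the sum of the subspaces $[\xi_i,Y]\subseteq Y$ is direct.
\end{proof}

The next procedure is due to Panyushev \cite[1.4]{Pan99} and is used in \cite{Pon}. We include a proof because we need the group $S$ as well as the complexity.

\begin{lemma}\label{alg}
Let $k=2$ and let $L_1,L_2$ be standard. Let $E$ be the root system of $L_1\cap L_2$, and $F$ the set of positive roots belonging to neither $L_i$. While $F\ne\varnothing$, choose $\mu\in F$ such that $\mu-\alpha\notin F$ for all $\alpha\in E^+$, and replace $(E,F)$ by
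\[
\bigl(E\cap\mu^\perp,\ F\setminus(\{\mu\}\cup(\mu+E))\bigr).
\]
Let $\mu_1,\dots,\mu_m$ be the chosen roots. Then $S$ is the common kernel of the characters $\mu_i$ of the Levi subgroup with the final root system $E$. Moreover, $r(X)=\rk\langle\mu_1,\dots,\mu_m\rangle$ and $c(X)=m-r(X)$.
\end{lemma}

\begin{proof}
At the base point of $X$ the stabilizer is $K\cap L_1\cap L_2$ and the normal space is $\g_F=\bigoplus_{\alpha\in F}\g_\alpha$. A nonzero $v\in\g_\mu$ is a lowest weight vector. So its stabilizer is the kernel of $\mu$ in the subgroup with roots $E\cap\mu^\perp$, and the normal space to its orbit is the new $\g_F$ plus a trivial module. Repeating this we arrive at $S$. The number $|F|-|E^+|$ is initially $\dim X-\dim G/B$ and drops by one at each step. Now apply \eqref{cr}.
\end{proof}

Call a tuple of Levi subgroups of a reductive group \emph{free} if $S$ is the centre of the group. Fix a fundamental coweight $\omega$. Let $G'$ be its centralizer, $\g=\bigoplus\g_j$ the corresponding grading, and $d=\dim\g_1$. For a Levi subgroup $L\supseteq T$ and a coweight $\eta$ in the Weyl group orbit of $\omega$, let $L^\eta$ be the centralizer of $\eta$ in $L$. Moving $\eta$ to $\omega$, we regard it as a Levi subgroup of $G'$. Let $d(L,\eta)$ be the number of roots $\alpha$ outside $L$ with $\langle\alpha,\eta\rangle=1$.

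\begin{lemma}\label{ind}
If $(L_1^{\eta_1},\dots,L_k^{\eta_k})$ is free for $G'$ and $\sum_id(L_i,\eta_i)\geqslant d+2$, then $(L_1,\dots,L_k)$ is free for $G$.
\end{lemma}

\begin{proof}
We may assume that $G$ is adjoint, that all $\eta_i$ equal $\omega$, and that $\xi_i\in\mathfrak t$. The centre $Z$ of $K\cap G'$ is a circle acting faithfully by scalars on $\g_1$. Replace the $\xi_i$ by general conjugates under $K\cap G'$, and let $H$ be the stabilizer of this tuple in $K$. The centralizer of $Z$ in $H$ is $H\cap G'=Z$. So $Z$ is a maximal torus of $H$, of index at most $2$ in its normalizer. Therefore either $H$ is connected of dimension $3$, or $\dim H=1$ and every element of $H\setminus Z$ inverts $Z$.

The weight spaces $N_{\pm1}$ of $Z$ in $N$ have dimension at least $\sum d(L_i,\omega)-d\geqslant2$. Suppose that $h\ne1$ lies in the generic stabilizer for the action of $H$ on the normal space. Then $h$ acts trivially modulo the tangent space to an $H$-orbit, so $\rk(h-1)|_N\leqslant\dim H$. If $h$ is conjugate to an element of $Z$, this rank is at least $4$. Otherwise $\dim H=1$ and $h$ interchanges $N_1$ and $N_{-1}$, so the rank is at least $2$. Both cases are impossible.
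\end{proof}

\section{Case of classical groups}

\subsection{The generic stabilizer}

Let $V=\mathbb C^n$. We take $\xi_i$ with eigenspaces $V^i_j$ of dimensions $p^i_j$. For $Sp_n$ and $SO_n$ we let $\xi_i$ act on $V^i_j$ by $\sqrt{-1}\,j$. In all cases we refer to $j$ as the eigenvalue. Fix a general tuple. Then $[\xi_1,\xi_2]\ne0$, since $K\xi_1$ spans $\mathfrak k$.

The Lie algebra generated by the $\xi_i$ acts completely reducibly on $V$. Fix a decomposition into irreducible \emph{summands}. For $Sp_n$ and $SO_n$ we choose it, as usual, so that each summand $U$ is paired nondegenerately with one summand $U'$ (possibly $U'=U$) and is orthogonal to all the others. For $SL_n$ put $U'=U$.

Lemma~\ref{ineq} applies to the following submodules of $\g$.
\begin{itemize}
\item $\Hom(U,W)$, for a summand $W\ne U,U'$. Conjugate by the operator equal to $-1$ on $U+U'$ and to $1$ on the other summands.
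\item $S^2U$ for $Sp_n$ and $\Lambda^2U$ for $SO_n$, if $U'\ne U$. Use the operator equal to $2$ on $U$, to $1/2$ on $U'$, and to $1$ elsewhere.
\end{itemize}

A summand is \emph{large} if its dimension exceeds $1$; at least one is large. Each one-dimensional summand lies in some $V_\jj=\bigcap_iV^i_{j_i}$, and we call $\jj$ its \emph{label}. For a summand $U$ write
\[
u=\dim U,\qquad u^i_j=\dim(U\cap V^i_j),\qquad\sigma_i=u-\max_ju^i_j.
\]
The next lemma is a dimension count familiar from representations of quivers.

\begin{lemma}\label{max}
If $U$ is large, then $\sum\sigma_i\geqslant u$. If in addition there is a summand $W\ne U,U'$, then $\sum\sigma_i=u$, and every eigenvalue of $\xi_i$ on $W$ has maximal multiplicity on $U$.
\end{lemma}

\begin{proof}
If $\sum\sigma_i<u$, the $\xi_i$ have a common eigenvector in $U$, which is impossible. Let $w,w^i_j$ be the dimensions for $W$. Lemma~\ref{ineq} for $\Hom(U,W)$ gives
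\[
uw\geqslant\sum_{i,j}w^i_j(u-u^i_j)\geqslant w\sum_i\sigma_i\geqslant uw,
\]
so equality holds throughout.
\end{proof}

\begin{lemma}\label{label}
Let $G$ be $Sp_n$ or $SO_n$. If some label has two nonzero entries, then $k=2$, $n=2l$, and both types are $[l]$.
\end{lemma}

\begin{proof}
Let $j_1,j_2\ne0$ and let $U$ be large. By Lemma~\ref{max} for $U$ and $U'$, we have $u^i_{j_i}=u^i_{-j_i}=u-\sigma_i$ and $\sum\sigma_i=u$. Hence $\sigma_1=\sigma_2=u/2$, while $\sigma_i=0$ and $j_i=0$ for $i>2$. So $\xi_i$ has only the eigenvalues $\pm j_i$ on $U$ and $U'$, and then on $V$ by Lemma~\ref{max}. As all $\xi_i$ are nonzero, $k=2$.
\end{proof}

\begin{lemma}\label{two}
If there is more than one large summand, then $X$ occurs in Table~\ref{t1}.
\end{lemma}

\begin{proof}
\emph{Case 1: there are large summands $U$ and $W\ne U,U'$.} Apply Lemma~\ref{max} in both directions. We see that $\xi_i$ has the same $m_i$ eigenvalues on $U$ and on $W$, all with the same multiplicity on $U$. Thus $\sum(1-1/m_i)=1$, which means that two of the $m_i$ equal $2$ and the others equal $1$. Every summand differs from $U,U'$ or from $W,W'$, so $\xi_i$ has no further eigenvalues on $V$. Hence $k=2$ and both $P_i$ have two blocks.

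In the remaining cases the large summands are $U$ and $U'\ne U$. Each $\xi_i$ is nonzero on $U$, since otherwise it would vanish on $V$ by Lemma~\ref{max}.

\emph{Case 2: $G=Sp_n$.} The rank $\rho_i$ of $\xi_i$ on $S^2U$ satisfies
\[
2\rho_i=u(u+1)-\sum_ju^i_ju^i_{-j}-u^i_0\geqslant(u+1)\sigma_i.
\]
By Lemmas \ref{ineq} and \ref{max} these are equalities and $\sum\sigma_i=u$. So the eigenvalues of $\xi_i$ on $U$ form a symmetric set containing $0$, and they have equal multiplicities. Their number $m_i$ is odd and $\sum(1-1/m_i)=1$, a contradiction.

Now let $G=SO_n$, and let $\rho_i$ be the rank of $\xi_i$ on $\Lambda^2U$. Then $\sum\rho_i\leqslant\binom u2$, and
\begin{equation}\label{any}
2\rho_i=u(u-1)-\sum_ju^i_ju^i_{-j}+u^i_0\geqslant u(\sigma_i-1).
\end{equation}
In case of equality the eigenvalues on $U$ form a symmetric set without $0$ and have equal multiplicities, so $\sigma_i\geqslant u/2$. Call $\xi_i$ \emph{small} if $u^i_0\geqslant u/2$. Then $\sigma_i=\dim\xi_iU$ and
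\begin{equation}\label{small}
2\rho_i=2u^i_0\sigma_i+2\rk\bigl(\xi_i|_{\Lambda^2(\xi_iU)}\bigr)\geqslant u\sigma_i.
\end{equation}
Equality requires that $\sigma_i=u/2$ and that the nonzero eigenvalues, listed with multiplicity, be pairwise opposite. The full list of eigenvalues on $U$ is then $(0,j)$ or $(0,0,j,-j)$.

\emph{Case 3: $\xi_2,\dots,\xi_k$ are small.} Adding \eqref{any} for $i=1$ and \eqref{small} for $i>1$, we get $u(u-1)\geqslant u(\sum\sigma_i-1)$. So all these are equalities and $\sum\sigma_i=u$. Therefore $k=2$ and $\sigma_1=\sigma_2=u/2$. By Lemma~\ref{max} for $U$ and $U'$, the element $\xi_1$ has only two eigenvalues on $V$, and $\xi_2$ vanishes on all one-dimensional summands. The types are $[l],[1]$ or $[l],[2]$, with $n=2l$.

\emph{Case 4: $\xi_1$ and $\xi_2$ are not small.} Suppose there is a one-dimensional summand, with label $\jj$. Then $u^i_{j_i}=u^i_{-j_i}=u-\sigma_i$. For $i=1,2$ this gives $\sigma_i\geqslant u/2$, with strict inequality if $j_i=0$. Since $\sum\sigma_i=u$, we have $j_1,j_2\ne0$, and Lemma~\ref{label} applies.

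So let $V=U\oplus U'$ and $u=l\geqslant4$. Put $h=\lfloor(l-1)^2/4\rfloor$; then $\binom l2=2h+\lfloor l/2\rfloor$. Consider one $\xi_i$ which is not small, and omit the index $i$. We have $p_0=2u_0$ and $p_j=u_j+u_{-j}$. The dimension $\kappa$ of the kernel of $\xi$ on $\Lambda^2U$ satisfies
\[
4\kappa\leqslant2u_0(u_0-1)+\sum_{j>0}p_j^2,\qquad\text{where }\sum_{j>0}p_j=l-u_0.
\]
For the type $[l]$ this gives $\rho\geqslant h$. For $[l-1]$, and for $[2,2]$ when $l=4$, it gives $\rho\geqslant h+\lfloor l/2\rfloor$. For the other types the right-hand side is at most
\[
(l-2)^2+4,\qquad(l-2)^2+1,\qquad(l-1)^2-(u_0-1)(2l-3u_0-1)
\]
when $u_0=0$ (and then $l\geqslant5$), $u_0=1$, and $2\leqslant u_0<l/2$ respectively. Each of these is at most $(l-1)^2-3<4h$, so $\rho>h+\lfloor l/2\rfloor$. Finally, a small $\xi_i$ has $\rho_i\geqslant u^i_0\sigma_i\geqslant l-1>\lfloor l/2\rfloor$.

Note that $h>\lfloor l/2\rfloor$ for $l\geqslant5$. The inequality $\sum\rho_i\leqslant2h+\lfloor l/2\rfloor$ thus leaves the pairs $[l],[l]$ and $[l],[l-1]$, and for $l=4$ also the tuples $[4],[2,2]$ and $[4],[4],[4]$. The last two are excluded by our convention on $SO_8$.
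\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Clearly $\dim V_\jj\geqslant e_\jj$. Suppose first that $X$ is not in Table~\ref{t1}. By Lemma~\ref{two}, $V=U\oplus\bigoplus V_\jj$ with one large summand $U$. Let $\ell\subseteq V_\jj$ be a summand. We compute $\sum_i\operatorname{codim}V^i_{j_i}$ summand by summand. By Lemma~\ref{max}, $U$ contributes $\dim U$. A one-dimensional summand $W\not\subseteq V_\jj$ contributes the number of places in which its label differs from $\jj$. This number is $1$, by Lemma~\ref{ineq} for $\Hom(\ell,W)$ if $W\ne\ell'$, and by Lemma~\ref{label} if $W=\ell'$. Hence
\[
\sum_i(n-p^i_{j_i})=n-\dim V_\jj.
\]
So $\dim V_\jj=e_\jj$ for all $\jj$. By Schur's lemma $S$ consists of the elements of $G$ which preserve each $V_\jj$ and are scalar on $U$. Its Borel subgroup has dimension $\beta$, and \eqref{cr} gives the complexity and the rank.

For the seven entries of Table~\ref{t1}, Lemma~\ref{alg} produces, in the usual coordinates, the following sequences:
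\begin{gather*}
(\varepsilon_x-\varepsilon_{y+1},\dots,\varepsilon_1-\varepsilon_{y+x}),\qquad(2\varepsilon_l,\dots,2\varepsilon_1),\\
(\varepsilon_{l-1}+\varepsilon_l,\ \varepsilon_{l-3}+\varepsilon_{l-2},\dots),\qquad
(\varepsilon_{l-2}+\varepsilon_{l-1},\ \varepsilon_{l-4}+\varepsilon_{l-3},\dots),\\
(\varepsilon_{l-1}+\varepsilon_l,\ \varepsilon_{l-2}+\varepsilon_{l-1},\dots,\varepsilon_1+\varepsilon_2),\quad
(\varepsilon_1+\varepsilon_l),\quad
(\varepsilon_2+\varepsilon_l,\ \varepsilon_1+\varepsilon_{l-1},\ \varepsilon_1+\varepsilon_2).
\end{gather*}
Each is linearly independent, so $c(X)=0$, and $r$ and $S$ are as stated. Moreover, $S$ contains all elements of $G$ which preserve the $V_\jj$ and are scalar on the sum of the large summands. Hence $\dim(B\cap S)\geqslant\beta$, and $\dim X-\dim B+\beta\leqslant0$ by \eqref{cr}.
\end{proof}

We turn to Theorem~\ref{series} and use the notation introduced before it. Put
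\[
D(q)=\sum_{1\leqslant i<j\leqslant m}q_iq_j,\qquad f(x)=\sum_{t=1}^x\max(0,s-t).
\]
By our ordering of the types, a nonzero $e_\jj$ involves the block $n-s$ of $q$ and equals $p_j-s$. We shall also use the identities
\[
\dim X-\dim B=\dim G/P_2-\dim(B\cap L_1),\qquad
f(x)=sx-\tbinom{x+1}2+\tbinom{\max(0,x-s)+1}2,
\]
where $P_1$ has type $p$ and $P_2$ has type $q$.

\subsection{Group $\mathbf{SL_n}$}

Here $\dim G/P_2=s(n-s)+D(q)$. By Theorem~\ref{classical}, the complexity equals a given $c\geqslant1$ if and only if
\begin{equation}\label{csl}
D(q)+\sum_jf(p_j)=c+s^2-1.
\end{equation}
This depends only on the series. It forces $s\geqslant2$, so $f(p_j)\geqslant1$, and for given $c,s$ there are finitely many series. We prove that $c\geqslant s-3$.

Replace each $p_j$ by $\min(p_j,s)$, and $n$ by the new sum. If something has changed, the new $n$ is at least $2s$, because originally $n-p_j\geqslant s$ for all $j$. So all blocks are still at most $n-s$. With $v=n-2s$, equation \eqref{csl} becomes
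\begin{equation}\label{res}
2c+2(s-1)=v(s-1)+\sum_xx(s-x),
\end{equation}
where $x$ runs over all $p_j$ and over $q_1,\dots,q_m$.

If $v\leqslant-2$, then $s-x\geqslant|v|$ and $|v|<s$. The right-hand side is at least $|v|(2s+1-|v|)\geqslant4s-2$, so $c\geqslant s$. If $v=-1$, there are at least three $p_j$ and two $q_j$. The right-hand side is at least $4(s-1)$, so $c\geqslant s-1$.

Let $v\geqslant0$. Regard $v(s-1)$ as $v$ further terms with $x=s-1$, and discard the terms with $x=s$. We get a multiset $A$ of numbers $0<x<s$ whose sum is divisible by $s$. A term equals $s-1$ if $x\equiv\pm1\pmod s$, and is at least $2s-4$ otherwise. To prove the bound we may assume $s\geqslant4$. If $|A|=2$, then $A=\{x,s-x\}$ with $x\not\equiv\pm1$, since $c\geqslant1$. If $|A|=3$, then some $x\not\equiv\pm1$. In these cases, and also if $|A|\geqslant4$, the right-hand side of \eqref{res} is at least $4s-8$. Hence $c\geqslant s-3$. Equality holds for the types $(s,s)$ and $(2,s-2,s)$.

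Let $c=2$. For $s=2$, equation \eqref{csl} says that $p$ has $5-D(q)$ blocks. For $s\geqslant3$ and $v<0$ we get only $p=q=(1,2,2)$. For $v\geqslant0$, equation \eqref{res} gives
\[
s=3:\ A=\{1,1,2,2\};\qquad s=4:\ A=\{1,1,2\}\text{ or }\{2,3,3\};\qquad s=5:\ A=\{2,3\}.
\]
Distributing $A$ among $p$, $q$ and the $v$ further terms, we obtain the rows of Table~\ref{t3} for $SL_n$.

\subsection{Groups $\mathbf{Sp_n}$ and $\mathbf{SO_n}$}

Here $\dim G/P_2=a(n-2a)+a(a\pm1)/2+D(q)$, with the plus sign for $Sp_n$, and $f(a)=a(3a-1)/2$. Put
\[
\Delta=\sum_{j>0}f(p_j)-f(a),\qquad g=a\bar p_0-b(\bar p_0),\quad\text{where }\bar p_0=\min(p_0,2a).
\]
Note that $g=ap_0-b(p_0)+b(e_{\mathbf0})$. By Theorem~\ref{classical}, the complexity equals a given $c\geqslant1$ if and only if
\begin{equation}\label{cso}
D(q)+\Delta+g=\begin{cases}c&\text{for }Sp_n,\\ c+a&\text{for }SO_n.\end{cases}
\end{equation}
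Again there are finitely many series for given $c,a$.

The number $g$ is nondecreasing in $p_0$. For $Sp_n$ it equals $0,\ 2a-2$ at $p_0=0,2$. For $SO_n$ it equals $0,\ a,\ 2a-1,\ 3a-2$ at $p_0=0,1,2,3$. For $\Delta$ there are three possibilities.
\begin{itemize}
\item[(i)] If $\sum_{j>0}p_j=a$, then $\Delta=D(p)$.
\item[(ii)] If $p=[a+t]$ with $t\geqslant1$, then $\Delta=\sum_{i=1}^t\max(0,a-i)$.
\item[(iii)] Otherwise $\Delta\geqslant2a-1$. Indeed, we can decrease $p$ to a partition $p'$ of $a+1$ with at least two parts, for which $\Delta=a-1+D(p')$.
\end{itemize}
For a partition of $a$, the value of $D$ is $0$ for one part, $a-1$ for $[a-1,1]$, and at least $\max(a-1,2a-4)$ otherwise.

Thus every nonzero term on the left of \eqref{cso} is at least $a-1$, and every term exceeding $a$ is at least $2a-4$. For $Sp_n$ this gives $c\geqslant a-1$. For $SO_n$ either some term exceeds $a$ or two terms are nonzero, so $c\geqslant a-4$. Equality holds for $[a],[a-1,1]$ in $Sp_{2a}$ and for $[a],[a-2,2]$ in $SO_{2a}$.

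Let $c=2$. If $a=1$, then $\Delta+1$ is the number of blocks with $j>0$, and we get the first rows for $Sp_n$ and $SO_n$ in Table~\ref{t3}. Let $a\geqslant2$. Then (iii) does not occur. For $Sp_n$ this is clear. For $SO_n$ it would force $a\leqslant3$ and $p_0=0$; then $p_j\geqslant2$ for $j>0$, and $\Delta\geqslant2f(2)-f(a)>a+2$. Substituting (i) and (ii) in \eqref{cso}, we find the following pairs.

For $Sp_n$ with $p_0>0$ we get $[2],[2]$. For $Sp_n$ with $p_0=0$ and for $SO_n$ with $p_0=1$, the equation is $D(q)+\Delta=2$. Its solutions are $[1,1],[1,1]$; $[1,1],[l]$ with $l\geqslant3$; $[2,1],[3]$; and $[3],[4]$. For $SO_n$ with $p_0\geqslant2$ and $n\geqslant7$ we get $[2],[2]$; $[2],[l-1]$ with $n=2l$; and $[3],[3]$ with $n=8$.

There remains $SO_n$ with $p_0=0$, where $D(q)+\Delta=a+2$ and $a\leqslant6$. In case (i) neither partition has a part $1$, and the only solution is $[4,2],[6]$. In case (ii) we get $[2,1],[l]$ with $l\geqslant5$; $[4],[l]$ with $l\geqslant7$; $[3,1],[5]$; $[5],[7]$; and $[1,1,1],[4]$. The last pair is excluded by the convention on $SO_8$. This proves Theorem~\ref{series} for the classical groups.

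\section{Case of exceptional groups}

Let $G$ be adjoint, and let $\omega_j$ denote the fundamental coweights. A standard Levi subgroup is specified by the simple roots which it omits. We first show, by Lemma~\ref{ind}, that all tuples outside Table~\ref{t2} are free. By Lemma~\ref{levi} we may enlarge the $L_i$, and for $k\geqslant3$ it suffices to treat triples of maximal Levi subgroups.

The data are collected in Table~\ref{t4}. Each $\eta$ is obtained from $\omega$ by simple reflections. It is nonzero on exactly one simple root of $L$, and deleting this root gives $L^\eta$. The last column is $d$ minus the number of roots of $L$ on which $\eta$ equals $1$.

\begin{table}[!ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|c|}
\hline
$G$, $\omega$, $G'$, $d$ & omitted & $L$ & $\eta$ & $L^\eta$ & $d(L,\eta)$\\ \hline\hline
$G_2$, $\omega_2$, $A_1$, $4$ & 1 & $A_1$ & $\omega_2$ & $T$ & 3\\
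 & 2 & $A_1$ & $\omega_1-\omega_2$ & $T$ & 3\\ \hline
$F_4$, $\omega_1$, $C_3$, $14$ & 1 & $C_3$ & $\omega_2-\omega_1$ & $[3]$ & 8\\
 & 2 & $A_2A_1$ & $\omega_3-\omega_2$ & $[2]$ & 12\\
 & 3 & $A_2A_1$ & $\omega_1$ & $[2]$ & 12\\
 & 4 & $B_3$ & $\omega_2-\omega_4$ & $[2]$ & 8\\ \hline
$E_6$, $\omega_1$, $D_5$, $16$ & 1 & $D_5$ & $\omega_3-\omega_1$ & $[5]$ & 6\\
 & 2 & $A_5$ & $\omega_5-\omega_2$ & $[2]$ & 8\\
 & 3 & $A_4A_1$ & $\omega_4-\omega_3$ & $[3]$ & 10\\
 & 1, 6 & $D_4$ & $\omega_3-\omega_1$ & $[4]$ & 10\\
 & 4 & $A_2^2A_1$ & $\omega_1$ & $[3]$ & 14\\
 & 2, 3 & $A_3A_1$ & $\omega_4-\omega_3$ & $[3,2]$ & 13\\ \hline
$E_7$, $\omega_7$, $E_6$, $27$ & 7 & $E_6$ & $\omega_6-\omega_7$ & $D_5$ & 11\\
 & 1 & $D_6$ & $\omega_2-\omega_1$ & $A_5$ & 12\\
 & 2 & $A_6$ & $\omega_3-\omega_2$ & $A_4A_1$ & 17\\
 & 6 & $D_5A_1$ & $\omega_5-\omega_6$ & $A_4A_1$ & 17\\
 & 3 & $A_5A_1$ & $\omega_5-\omega_3$ & $A_2^2A_1$ & 18\\
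 & 4 & $A_3A_2A_1$ & $\omega_7$ & $A_2^2A_1$ & 24\\
 & 5 & $A_4A_2$ & $\omega_5-\omega_3$ & $A_2^2A_1$ & 21\\
 & 2, 7 & $A_5$ & $\omega_3-\omega_2$ & $A_3A_1$ & 19\\
 & 1, 6 & $D_4A_1$ & $\omega_5-\omega_6$ & $A_3A_1$ & 21\\ \hline
$E_8$, $\omega_8$, $E_7$, $56$ & 8 & $E_7$ & $\omega_1-\omega_8$ & $D_6$ & 24\\
 & 1 & $D_7$ & $\omega_2-\omega_1$ & $A_6$ & 35\\
 & 7 & $E_6A_1$ & $\omega_6-\omega_7$ & $D_5A_1$ & 40\\
 & $j\in\{2,\dots,6\}$ & & $\omega_8$ & omits $j$ & $\geqslant49$\\ \hline
\end{tabular}
\caption{data for Lemma~\ref{ind}}\label{t4}
\end{table}

\subsection{$\mathbf{G_2}$, $\mathbf{F_4}$}

The pair $(T,T)$ is free for $SL_2$, and $3+3\geqslant4+2$. So all tuples for $G_2$ are free.

By Theorem~\ref{classical}, all tuples of types $[2]$ and $[3]$ are free for $Sp_6$, except the pair $[3],[3]$. Since $8+8\geqslant14+2$, all tuples of maximal Levi subgroups of $F_4$ are free, except possibly the pair $(C_3,C_3)$. Any other pair can be enlarged to a free one.

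\subsection{$\mathbf{E_6}$}

By Theorem~\ref{classical}, all triples of types $[5],[2],[3],[4],[3,2]$ are free for $SO_{10}$. So are all pairs except $[2],[2]$ and the pairs of $[5]$ with $[5]$, $[4]$, $[2]$.

Levi subgroups of $E_6$ with isomorphic root systems are conjugate. Inspection of the subdiagrams shows that each proper one, other than $D_5$, $A_5$, $A_4A_1$, $A_4$, $D_4$, is conjugate to a subgroup of $A_2^2A_1$ or $A_3A_1$. So a pair outside Table~\ref{t2} can be enlarged either to $(D_5,A_2^2A_1)$ or $(D_5,A_3A_1)$, or to a pair from Table~\ref{t4} which does not involve $D_5$ and is not $(A_5,A_5)$. The sum of the $d(L_i,\eta_i)$ is at least $6+13$ in the first case, $8+10$ in the second, and $3\cdot6$ for triples. All these are at least $16+2$, so Lemma~\ref{ind} applies.

\subsection{$\mathbf{E_7}$, $\mathbf{E_8}$}

A proper standard Levi subgroup of $E_7$, other than $E_6$, $D_6$, $A_6$, $D_5A_1$, $D_5$, omits one of the roots $3,4,5$ or one of the sets $\{1,2\}$, $\{2,7\}$, $\{1,6\}$, $\{2,6\}$. Inside $A_6$, the subgroups for $\{1,2\}$ and $\{2,7\}$ are conjugate, and so are those for $\{2,6\}$ and $\{2,3\}$. Hence such a subgroup can be enlarged to one of the last five listed for $E_7$. Its pair with $E_6$ is free, by the result for the group $E_6$ and because $11+18\geqslant27+2$. The pairs not involving $E_6$, other than $(D_6,D_6)$, and all triples are free in the same way, the sums being at least $12+17$ and $3\cdot11$.

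For $E_8$, any pair other than $(E_7,E_7)$ can be enlarged to a pair of maximal Levi subgroups other than $(E_7,E_7)$. The corresponding pair for the group $E_7$ is free, and the sum is at least $24+35\geqslant56+2$. For triples it is at least $3\cdot24$.

\subsection{The remaining pairs}

For the pairs of Table~\ref{t2} we apply Lemma~\ref{alg}. Table~\ref{t5} lists the roots $\mu_i$ by their coordinates in the basis of simple roots.

\begin{table}[!ht]
\centering\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
$G$ & omitted & $\mu_1,\dots,\mu_m$ & final $E$\\ \hline\hline
$F_4$ & 1; 1 & 1000, 1220, 1222, 1242, 1342, 2342 & $\varnothing$\\ \hline
$E_6$ & 1; 1 & 100000, 112210 & 2, 4, 5\\
 & 1; 2 & 111100, 111221, 122321 & 4, 6\\
 & 1; 1, 6 & 100000, 112210, 101111, 112211, 122321 & 4\\
 & 1; 3 & 101000, 111210, 112210, 112211, 112321 & $\varnothing$\\
 & 1; 1, 3 & 100000, then as in the previous row & $\varnothing$\\
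 & 2; 2 & 010000, 011210, 111211, 112221, 112321, 122321 & $\varnothing$\\ \hline
$E_7$ & 7; 7 & 0000001, 0112221, 2234321 & 2, 3, 4, 5\\
 & 7; 1 & 1011111, 1223211, 2234321 & 3, 4, 5\\
 & 7; 2 & 0101111, 1122111, 1123321, 1223211, 1223321, 1234321 & $\varnothing$\\
 & 7; 6 & 0000011, 0112211, 0112221, 1112221, 1123321, 1234321, 2234321 & 4\\
 & 7; 6, 7 & 0000001, then as in the previous row & 4\\
 & 1; 1 & 1000000, 1122100, 1122221, 1224321, 1234321, 2234321 & 2, 5, 7\\ \hline
$E_8$ & 8; 8 & 00000001, 01122221, 22343221, 23465421, 23465431, 23465432 & 2, 3, 4, 5\\ \hline
\end{tabular}
\caption{the sequences of Lemma~\ref{alg}; the last column gives the simple roots of $S$}\label{t5}
\end{table}

For $F_4$ the $\mu_i$ span the lattice $\langle\alpha_1,\alpha_2,2\alpha_3,2\alpha_4\rangle$, so $S\simeq(\mathbb Z/2)^2$. In every other row they span a primitive sublattice of the root lattice, of the rank given in Table~\ref{t2}. So $S$ is connected and has the stated type. This proves Theorem~\ref{exceptional}.

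Finally, a pair outside Table~\ref{t2} has complexity $2$ exactly when $\dim X=\dim B+2$. This number is $10$, $30$, $44$, $72$, $130$ for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$. The smallest dimensions of flag varieties of these groups are, respectively,
\[
5,6;\qquad15,20;\qquad16,21,24,25,26,29;\qquad27,33,42,43,47;\qquad57,78.
\]
Only $5+5$ and $15+15$ are possible, which completes the proof of Theorem~\ref{series}.

\end{document}
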